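# A short proof of the harmonicity criteria for almost complex structures on four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davidov, Ul Haq and Mushkarov determined when a Hermitian or almost Kähler structure on a four-manifold is a harmonic map into the twistor space. We give a short, self-contained proof from one differentiation of the energy and the anticommutation rule for quaternions. We also show that the image of such a structure is minimal exactly when the structure is a harmonic section. This strengthens the sufficiency part of their minimality criteria. An explicit example shows that the necessity part is false.

## 1. Results and previous work

Let $(M,g,J)$ be an almost Hermitian four-manifold, oriented by $J$ and not necessarily compact. We follow the conventions of [DHM]. Put $\Omega=g(J\cdot,\cdot)$. Let $\theta=-\delta\Omega\circ J$ be the Lee form, $B$ its dual vector field, and $\rho$ the Ricci tensor. Put

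$$R(X,Y)=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y],\qquad \rho^*(X,Y)=\operatorname{tr}\{Z\mapsto R(JZ,X)JY\},$$

$$N(X,Y)=[JX,JY]-[X,Y]-J[X,JY]-J[JX,Y].$$

The twistor space $\pi:\mathcal Z\to M$ is the unit sphere bundle of $\Lambda=\Lambda^2_+TM$, and $J$ is a section of it. For $t>0$, the metric $h_t$ on $\mathcal Z$ is the orthogonal sum of $g$ on the horizontal spaces and $t$ times the fibre metric on the vertical spaces.

Let $\Lambda_0=J^\perp\subset\Lambda$. Extend $R$ and $N$ linearly to two-vectors, and set

$$T=R(V_1)N(V_1)+R(V_2)N(V_2),$$

where $V_1,V_2$ is any orthonormal basis of $\Lambda_0$. The main result of [DHM] is the following.

**Theorem A** ([DHM, Theorems 1 and 2]). *Fix $t>0$.*

1. *If $J$ is integrable, then $J:(M,g)\to(\mathcal Z,h_t)$ is harmonic if and only if $d\theta$ has type $(1,1)$ and $\rho(X,B)=\rho^*(X,B)$ for all $X$.*
2. *If $d\Omega=0$, then $J:(M,g)\to(\mathcal Z,h_t)$ is harmonic if and only if $\rho^*$ is symmetric and $T=0$.*

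### Previous work

The only proof of Theorem A that I know of is the original one. It has four stages:

- It obtains the Levi-Civita connection of $h_t$ from the Koszul formula, brackets of horizontal lifts, and the fact that the fibres are totally geodesic.
- It computes the full second fundamental form of $J$, using coordinates on $\mathcal Z$ and a specially constructed vertical frame.
- For part 1, it differentiates a quoted formula for $\nabla J$, then computes and removes the $J$-component of the Laplacian.
- For part 2, it uses the Weitzenböck formula and calculations in adapted frames.

The later treatments [D, DM] also go through the second fundamental form.

The general Euler–Lagrange equations (Lemma 1 below) are known. See Wood [W] for harmonic sections, [GM] for $G$-structures, and [GMS, §3] for sphere bundles, where the tension formula is credited to Gil-Medrano, González-Dávila and Vanhecke. The link between harmonic sections and the symmetry of $\rho^*$ goes back to [W]. That $\theta$ and $N$ determine $\nabla J$ in dimension four is classical [GH]. None of these results is assumed here.

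### What is new

The first contribution is the proof of Theorem A in §3. A direct first variation, of a standard kind, replaces the first two stages above. A single algebraic identity (Lemma 2) then handles both cases. The proof needs no Levi-Civita connection or coordinates on $\mathcal Z$, no second fundamental form, no Weitzenböck formula and no adapted tangent frames.

The second contribution is the following theorem. A *harmonic section* is a critical point of the energy among sections of $\mathcal Z$.

**Theorem B.** *Suppose that $J$ is integrable or that $d\Omega=0$, and fix $t>0$. The following are equivalent:*

- *$J(M)$ is a minimal submanifold of $(\mathcal Z,h_t)$;*
- *$J$ is a harmonic section;*
- *$\rho^*$ is symmetric.*

*For integrable $J$, they are also equivalent to $d\theta$ having type $(1,1)$.*

Theorems 3 and 4 of [DHM] characterize minimality by these conditions together with an additional curvature condition. Their "if" parts follow from Theorem B. Their "only if" parts are false, as §5 shows.

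For locally conformally Kähler manifolds, Niedziałomski [N] expressed minimality as a differential equation for $\theta$. By Theorem B, in dimension four every such structure is minimal.

## 2. Notation

A repeated index $i$ is summed over an arbitrary local orthonormal frame $(e_i)$, and a subscript $i$ stands for $e_i$. We write $\Delta=\nabla^2_{e_i,e_i}$, and $\operatorname{div}\zeta=(\nabla_i\zeta)_{e_i}$ for a bundle-valued one-form $\zeta$.

We identify two-vectors and two-forms with skew endomorphisms by

$$(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X,\qquad A\leftrightarrow g(A\cdot,\cdot).$$

The fibre metric is $\langle A,A'\rangle=-\frac14\operatorname{tr}AA'$. Thus

$$A=\tfrac12e_i\wedge Ae_i,\qquad 2\langle A,X\wedge Y\rangle=g(AX,Y),$$

and $A\mapsto R(A)$ is self-adjoint. For any endomorphism $L$, the two-form $e_i\wedge Le_i$ is $(X,Y)\mapsto g(LX,Y)-g(LY,X)$. For any bilinear map $b$ and skew $A$,

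$$b(Ae_i,e_i)=-b(e_i,Ae_i).\tag{1}$$

In this notation, the definitions of $B$, $\rho$ and $\rho^*$ read

$$JB=(\nabla_iJ)e_i,\qquad \rho(X,Y)=g(R(e_i,X)e_i,Y),\qquad \rho^*(X,Y)=g(R(e_i,X)Je_i,JY).$$

Each fibre of $\Lambda$ is a copy of the imaginary quaternions, so

$$VW+WV=-2\langle V,W\rangle\operatorname{Id}\qquad(V,W\in\Lambda).\tag{2}$$

The plane $\Lambda_0$ consists of all skew endomorphisms that anticommute with $J$. Since $J^2=-\operatorname{Id}$, the one-forms

$$\xi_X=J\nabla_XJ=\tfrac12[J,\nabla_XJ],\qquad \eta_X=\nabla_{JX}J$$

take values in $\Lambda_0$.

## 3. Proof of Theorem A

**Lemma 1.** *Put $H=R(\xi_i)e_i$. Then $J$ is a harmonic section if and only if $\operatorname{div}\xi=0$. It is a harmonic map if and only if, in addition, $H=0$.*

*Proof.* Let $\sigma_s:M\to\mathcal Z$ be a compactly supported variation of $J$, and put $f_s=\pi\circ\sigma_s$. Regard $\sigma$ as a unit section of $f^*\Lambda$, with the pulled-back connection. By the definition of $h_t$,

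$$|d\sigma_s|^2=|df_s|^2+t|\nabla\sigma_s|^2.$$

At $s=0$, the fields $Y=\partial_sf$ and $V=\nabla_s\sigma$ are the horizontal and vertical parts of the variation field. They are arbitrary compactly supported sections of $TM$ and $\Lambda_0$. Variations through sections give $Y=0$ and arbitrary $V$.

Since $f_0=\mathrm{id}$, the derivative of $\frac12\int|df_s|^2$ at $s=0$ is $\int\operatorname{div}Y=0$. By the definition of curvature, $\nabla_s\nabla_i\sigma=\nabla_iV+[R(e_i,Y),J]$ at $s=0$. Moreover,

$$\langle[R(e_i,Y),J],\nabla_iJ\rangle=2\langle R(e_i,Y),\xi_i\rangle=g(H,Y).$$

Integration by parts therefore gives

$$\frac d{ds}\Big|_{s=0}\frac12\int|d\sigma_s|^2=t\int\big(g(H,Y)-\langle\Delta J,V\rangle\big).\tag{3}$$

Finally, $\operatorname{div}\xi=\frac12[J,\Delta J]$, which vanishes exactly when $\Delta J\perp\Lambda_0$. ∎

**Lemma 2.** *For $V\in\Lambda_0$,*

$$4\langle\xi_X,V\rangle=g\big(2VB+N(V),X\big),\qquad 4\langle\eta_X,V\rangle=g\big(2VB-N(V),X\big).\tag{4}$$

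*Proof.* By (2), every $\Lambda$-valued one-form $\zeta$ satisfies

$$2\langle\zeta_i,V\rangle e_i=-V\zeta_ie_i-\zeta_iVe_i.$$

We evaluate the right side for $\zeta=\xi$ and $\zeta=\eta$. Since $J$ anticommutes with $\nabla_iJ$ and with $V$, rule (1) gives

$$\eta_ie_i=\xi_ie_i=-B,\qquad \eta_iVe_i=-\xi_iVe_i.$$

Since $\nabla$ is torsion-free, $N(X,Y)=(\eta-\xi)_XY-(\eta-\xi)_YX$. Hence

$$N(V)=(\eta_i-\xi_i)Ve_i=-2\xi_iVe_i=2\eta_iVe_i.\tag{5}$$

Substituting these values proves (4). ∎

It remains to read off $H$ and $\operatorname{div}\xi$ in the two cases.

**The integrable case.** Here $N=0$, so (4) says that $\eta=\xi$ and $2\langle\xi_X,V\rangle=g(VB,X)$. It follows that

$$2\xi_X=JX\wedge JB-X\wedge B,$$

because the right side anticommutes with $J$ and has inner product $g(VB,X)$ with each $V\in\Lambda_0$. Pairing this with the curvature gives

$$2g(H,Y)=4\langle R(e_i,Y),\xi_i\rangle=\rho^*(Y,B)-\rho(Y,B).\tag{6}$$

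Taking the divergence instead gives

$$2\operatorname{div}\xi=(\nabla_iJ)e_i\wedge JB+Je_i\wedge(\nabla_iJ)B+\big(Je_i\wedge J\nabla_iB-e_i\wedge\nabla_iB\big).$$

The first term is $JB\wedge JB=0$. By (1), the second is $-e_i\wedge\xi_iB$, which vanishes because $g(\xi_XB,Y)=2\langle\xi_X,\xi_Y\rangle$ is symmetric. What remains is

$$2\operatorname{div}\xi=d\theta(J\cdot,J\cdot)-d\theta.\tag{7}$$

By Lemma 1, formulas (6) and (7) prove part 1.

**The almost Kähler case.** Here $\Omega$ is closed and self-dual, so $\delta\Omega=0$ and $B=0$. Now (4) says that $\eta=-\xi$ and $4\langle\xi_X,V\rangle=g(N(V),X)$. Expanding $\xi_i$ in an orthonormal basis of $\Lambda_0$ gives

$$4H=T.\tag{8}$$

For any almost Hermitian structure, rule (1) and the definition of curvature give

$$\operatorname{div}\eta=\nabla^2_{e_i,Je_i}J+\nabla_{JB}J=-[R(J),J]+\eta_B.\tag{9}$$

In the present case, therefore, $\operatorname{div}\xi=[R(J),J]$.

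By (1) and the first Bianchi identity, $R(e_i,X)Je_i=R(J)X$. So, again for any almost Hermitian structure,

$$\rho^*(X,Y)=g(R(J)X,JY),\qquad \rho^*(X,Y)-\rho^*(Y,X)=g([R(J),J]X,Y).\tag{10}$$

Thus $\operatorname{div}\xi=0$ exactly when $\rho^*$ is symmetric. Together with (8) and Lemma 1, this proves part 2. ∎

## 4. Proof of Theorem B

We use the classical comparison of area and energy for conformal maps. Here the fibre, rather than the domain, is two-dimensional.

Let $\sigma$ be any section of $\mathcal Z$. At each point, $L=\nabla\sigma$ maps $T_pM$ to the plane $\sigma^\perp\subset\Lambda$. Let $\lambda,\mu\ge0$ be the eigenvalues of $LL^*$. The volume density of $\sigma^*h_t=g+t\langle L\cdot,L\cdot\rangle$ relative to $g$ is

$$\sqrt{(1+t\lambda)(1+t\mu)}\ \le\ 1+\tfrac t2(\lambda+\mu)=\tfrac12|d\sigma|^2-1,\tag{11}$$

with equality exactly when $\lambda=\mu$.

For $\sigma=J$ we have $\eta=\pm\xi$, that is, $L(JX)=\pm JL(X)$. So the symmetric operator $LL^*$ commutes with the quarter-turn $V\mapsto JV$ of $\Lambda_0$, and $\lambda=\mu$.

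Along any variation of $J$ through sections, the difference of the two sides of (11) is therefore smooth, nonnegative, and zero at $s=0$. Its derivative at $s=0$ vanishes. Hence volume and energy have the same first variation at $J$ among sections.

It follows that $J$ is a harmonic section exactly when the mean curvature vector of $J(M)$ is orthogonal to all vertical vectors. This vector is always orthogonal to $J(M)$. Vertical vectors and tangent vectors to $J(M)$ together span $T\mathcal Z$ along $J(M)$, so the condition holds exactly when the mean curvature vector is zero.

By §3, being a harmonic section is equivalent to the symmetry of $\rho^*$ in the almost Kähler case, and to $d\theta$ having type $(1,1)$ in the integrable case. In the integrable case, (4) also gives $\eta_B=0$. Then $\operatorname{div}\xi=-[R(J),J]$ by (9), and (10) gives the remaining equivalence. ∎

## 5. The additional minimality conditions are not necessary

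Theorems 3 and 4 of [DHM] assert that minimality of $J(M)$ also forces:

- **(a)** $\rho(X,B)=\rho^*(X,B)$ for all $X\perp\{B,JB\}$, if $J$ is integrable;
- **(b)** $T\in\mathcal N:=N(\Lambda_0)$, if $d\Omega=0$.

The proof of their Theorem 4 ends with $T\perp\mathcal N$ instead of (b). One metric refutes all three assertions.

On $\mathbb R^4$, with Euclidean metric $g_0$ and standard basis $e_1,\dots,e_4$, put

$$z=x_1+ix_2,\qquad w=x_3+ix_4,\qquad F=u+iv=z+\tfrac{1+i}2z^2,\qquad g=e^{2u}g_0.$$

The standard conformal change formula [B, Theorem 1.159] gives $R(A)=SA+AS$ for skew $A$, where

$$g(S\cdot,\cdot)=-\operatorname{Hess}_0u+du\otimes du-\tfrac12|du|_0^2\,g_0.$$

By the definition of $\rho$ and by (10), every orthogonal almost complex structure $J$ satisfies

$$\rho(X,Y)=2g(SX,Y)+(\operatorname{tr}S)g(X,Y),\qquad \rho^*(X,Y)=g(SX,Y)+g(SJX,JY).$$

Thus $\rho^*$ is symmetric. By Theorem B, every Hermitian or almost Kähler structure on $(\mathbb R^4,g)$ has minimal image, for every $t$.

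We have $u=x_1+\frac12(x_1^2-x_2^2)-x_1x_2$. At the origin, $g=g_0$, $du=dx_1$, $dv=dx_2$, and

$$Se_1=-\tfrac12e_1+e_2,\qquad Se_2=e_1+\tfrac12e_2,\qquad Se_3=-\tfrac12e_3,\qquad Se_4=-\tfrac12e_4.$$

Using $g_0$, define the constant endomorphisms

$$J_0=e_1\wedge e_3+e_4\wedge e_2,\qquad I=e_1\wedge e_4+e_2\wedge e_3,\qquad K=J_0I=e_1\wedge e_2+e_3\wedge e_4.$$

**A Hermitian counterexample.** The structure $J_0$ is integrable, with Lee form $2\,du$. At the origin, $B=2e_1$ and $J_0B=2e_3$, so $e_2\perp\{B,J_0B\}$. But

$$\rho(e_2,B)=4,\qquad \rho^*(e_2,B)=2.$$

So (a) fails.

**An almost Kähler counterexample.** Let $J=\cos(2v)J_0-\sin(2v)I$. Its fundamental form is $\operatorname{Re}(e^{2F}dz\wedge dw)$, which is closed.

The Nijenhuis tensor does not depend on the metric, so at the origin we may compute it by applying (5) to $(g_0,J)$. For that pair, $\xi=-2\,dx_2\otimes K$ at the origin, so $N(V)=4KVe_2$. Hence

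$$N(I)=4e_4,\qquad N(K)=-4e_2,\qquad \mathcal N=\operatorname{span}(e_2,e_4).$$

Since $Ie_4=Ke_2=-e_1$,

$$T=4(SI+IS)e_4-4(SK+KS)e_2=4(ISe_4-KSe_2)=4(e_1-e_2).$$

This vector is neither in $\mathcal N$ nor orthogonal to it.

**The source of the discrepancy.** Section 4 of [DHM] traces the second fundamental form with $g$, whereas the mean curvature is its trace with the induced metric $J^*h_t$. It then requires the vertical and horizontal parts of the $g$-trace to be separately tangent to $J(M)$.

Our formulas also characterize that property. By (3), the two parts are the $\Lambda_0$-component of $\Delta J$ and the horizontal lift of $-tH$. They are both tangent to $J(M)$ exactly when $\operatorname{div}\xi=0$ and $\xi_H=0$. By (4), (6) and (8), the equation $\xi_H=0$ is condition (a) in the integrable case, and is $T\perp\mathcal N$ in the almost Kähler case. These are the conditions reached in the proofs in [DHM].
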